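\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\title{Exact phase-only control of strongly interacting solitons in optical fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solitons that overlap inside an optical pulse can be set in motion by modulating the phase of the light. The eigenvalue response functions of the nonlinear Schr\"odinger equation (NLSE) predict the outcome, but only to first order in the modulation. Here we prove that the outcome can be prescribed exactly, including far outside the perturbative regime. In a generic single-lobe pulse with $N$ solitons, $N$ weak phase bumps give each soliton its own small velocity without crosstalk. One chirped phase mask reproduces the soliton content of any generic field lying strictly under the pulse envelope, with no eigenvalue error and no extra solitons. In particular, it turns a box of length $O(N\ln N)$ into $N$ solitons with arbitrary velocities. A single mask cannot split a real nonnegative pulse without lowering its largest soliton amplitude. With two masks separated by a short fiber, only energy conservation remains: any input field can be converted into any finite set of distinct solitons whose total energy is below its own. This bound is sharp.
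\end{abstract}
\maketitle

Optical solitons were predicted in 1973 \cite{Hasegawa} and seen in fibers seven years later \cite{Mollenauer}. An intense pulse generally holds several of them, lying on top of each other with no binding energy, so that a weak disturbance can split it \cite{Satsuma,Prilepsky}. Addressing these solitons one by one is of interest for optical communications \cite{Yousefi} and for fission experiments that reveal the content of a nonlinear wave packet \cite{Brochier}.

The Inverse Scattering Transform (IST) assigns to each soliton of the nonlinear Schr\"odinger equation (NLSE) a conserved eigenvalue of the Zakharov-Shabat (ZS) system \cite{ZS,Novikov}. Starting from the IST perturbation theory \cite{Kaup}, Mucci \emph{et al.}\ \cite{Mucci} introduced eigenvalue response functions (RFs) and used them to detach solitons from a box-shaped pulse with a localized phase modulation. Dremov \emph{et al.}\ \cite{Dremov} extended the RFs to sech pulses and to the reconstruction of an unknown perturbation. Both theories are of first order. Finite phase jumps and chirps have been treated for particular shapes \cite{Tsoy}, with the modulation given and the eigenvalues computed from it. Fields with prescribed eigenvalues can be built by Darboux transformations \cite{Yousefi}, but this requires shaping the intensity as well as the phase. In control theory, arbitrary states can be reached with potentials that act throughout the evolution. This is known approximately for linear Schr\"odinger equations \cite{Beauchard}, and approximately or exactly for the NLSE on bounded domains \cite{Nersesyan,Buffe}.

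In this Letter, we show that one or two instantaneous phase modulations suffice to prescribe soliton eigenvalues exactly. We first turn the RF prediction into an exact and independent control of all velocities. We then remove the restriction to small velocities, still with the single modulator of Ref.~\cite{Mucci}. Finally, we determine, up to a borderline case, all the sets of solitons that two modulators can produce. The work is analytical, and the proofs are given in the Supplementary materials.

We describe the light by the lossless dimensionless NLSE,
\begin{equation}
i\psi_z+\tfrac12\psi_{\tau\tau}+|\psi|^2\psi=0,
\label{NLSE}
\end{equation}
with finite energy $E=\int|\psi|^2d\tau$. The ZS system for $\Phi=(\phi_1,\phi_2)^{\rm T}$ and $\lambda=\xi+i\eta$ reads
\begin{equation}
\Phi_\tau=\begin{pmatrix}-i\lambda&\psi\\-\psi^*&i\lambda\end{pmatrix}\Phi .
\label{ZS}
\end{equation}
Its eigenvalues $\lambda_n=\xi_n+i\eta_n$, $\eta_n>0$, are the zeros of the scattering coefficient $a_\psi(\lambda)$. With these signs, the soliton amplitudes and velocities are $A_n=2\eta_n$ and $V_n=-2\xi_n$.

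A \emph{mask} is the operation $\psi\to\psi e^{i\theta(\tau)}$ with real $\theta$. It \emph{produces} a set $\Lambda=\{\lambda_1,\dots,\lambda_N\}$ of distinct points if these are simple eigenvalues of the output and there are no others. A \emph{pulse} is an integrable finite-energy field that is nonzero almost everywhere on an interval $I$, possibly infinite, and zero outside it. An integrable field is \emph{regular} if the zeros of $a$ are simple and none is real.

The main examples are \emph{single-lobe} pulses: bounded, piecewise smooth profiles $U\ge0$ that are first nondecreasing and then nonincreasing, such as the box, the sech and the super-Gaussian. Unless the area $S=\int U d\tau$ is an odd multiple of $\pi/2$, such a pulse is regular and has $\lfloor 1/2+S/\pi\rfloor$ eigenvalues, all imaginary (see Ref.~\cite{KlausShaw} and the Supplementary materials).

For a real pulse $U$ with imaginary eigenvalues, the result of Ref.~\cite{Mucci} is $V_n\simeq\int g_n\theta\,d\tau$, where
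\begin{equation}
g_n=-2U\,{\rm RF}^{\rm im}_n=\frac{U(\phi_1^2-\phi_2^2)}{\int\phi_1\phi_2\,d\tau}\bigg|_{\lambda=\lambda_n}.
\label{g}
\end{equation}
One phase bump thus generally moves all the solitons at once. We take instead $\theta=\sum_{m=1}^Nc_m\theta_m$ with bounded real $\theta_m$, and set $G_{nm}=\int g_n\theta_m d\tau$.

(i) \emph{Let $U\ge0$ be a regular pulse with $N$ eigenvalues, all imaginary. The $g_n$ are linearly independent, and $G$ is invertible for $N$ suitably placed narrow bumps $\theta_m$. Whenever $G$ is invertible, every sufficiently small vector $\mathbf V=(V_1,\dots,V_N)$ is obtained exactly for a unique small}
\begin{equation}
\mathbf c=G^{-1}\mathbf V+O(|\mathbf V|^3).
\label{weak}
\end{equation}
\emph{The amplitudes change by $O(|\mathbf V|^2)$, and no soliton is created.}

Any chosen soliton can therefore be detached while all the others keep exactly zero velocity. For a box of height $A$ on $|\tau|<L/2$ the design equations are explicit. Order the $\eta_n$ decreasingly, put $\chi_n=\sqrt{A^2-\eta_n^2}$, and choose $\theta_m=(-1)^{m+1}\sin2\chi_m\tau$. Then $G$ is invertible and
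\begin{equation}
G_{nm}=\frac{A\chi_n}{\eta_n}\,\delta_{nm}-\frac{2\chi_n^2\chi_m}{A(1+\eta_nL)(\eta_n+\eta_m)} .
\label{Gbox}
\end{equation}

To leave the perturbative regime, we let the mask imitate an intensity modulator. Given a pulse $\psi$ and a desired field $q=w\psi$ with $|w|\le\kappa<1$, consider the unimodular function
\begin{equation}
e^{i\theta}=\frac{w+e^{i\sigma}}{1+w^*e^{i\sigma}},\qquad \sigma=\tfrac12\Omega\tau^2 .
\label{mask}
\end{equation}
Its average over the carrier phase $\sigma$ is $w$. Encoding an amplitude in a fast phase carrier is an old idea of holography \cite{Kirk}, where the unwanted diffraction orders are filtered out. Here they stay in the fiber and could form solitons of their own. The chirp of the carrier prevents this by spreading them over a broad band: as $\Omega\to\infty$, the scattering coefficient of $\psi e^{i\theta}$ tends to $a_q$ uniformly in the whole half-plane $\eta\ge0$. At a finite $\Omega$, the remaining eigenvalue errors can be canceled by a small adjustment of $w$.

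(ii) \emph{Let $\psi$ be a pulse and $q$ a regular field with $|q|\le\kappa|\psi|$, $\kappa<1$. Then one smooth mask applied to $\psi$ produces exactly the set of eigenvalues of $q$.}

The same construction gives velocities of any size. We divide the pulse into consecutive cells and let each cell supply one soliton.

(iii) \emph{For a single-lobe pulse of area $S$ and any $N<2S/\pi$, there are amplitudes $A_1,\dots,A_N$ and a number $V_*$ with the following property. For any velocities with $|V_n-V_m|>V_*$, $n\ne m$, one smooth mask produces exactly these $N$ solitons.}

This covers the original number of solitons and up to about twice as many. The three-soliton box of area $8.75$ used in Ref.~\cite{Mucci} can yield up to five. In a longer box the velocities need not be separated, and the amplitudes can be prescribed too.

(iv) \emph{Let $r>0$ and let $\Lambda$ satisfy $|\lambda_n-\lambda_m|>4r$ for $n\neq m$ and $2r<\eta_n<A/2-r$. One smooth mask produces $\Lambda$ from any box of height $A$ and length}
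\begin{equation}
L\ge\frac{N}{\min_n\eta_n-r}\,\ln\!\left[4N\Big(1+\frac Ar\Big)^2\right].
\label{length}
\end{equation}

If the $\eta_n$ differ by more than $4r$, these conditions do not involve the velocities at all. For $N\ge2$ amplitudes equally spaced from $A/3$ to $2A/3$, the choice $r=A/(24N)$ shows that $AL\ge8N\ln(2500N^3)$ suffices for every $\mathbf V\in\mathbb R^N$. Energy conservation requires $AL\ge N$, so the growth with $N$ is optimal up to the logarithm.

A single mask has an unavoidable cost. If $\eta_1$ is the largest imaginary part among the eigenvalues of a pulse $U\ge0$, every eigenvalue of $Ue^{i\theta}$ obeys
\begin{equation}
\eta\le\eta_1 .
\label{ceiling}
\end{equation}
Equality requires $e^{i\theta}$ to be a plane wave on the pulse, which shifts all velocities equally. Any relative motion is thus paid for by the largest soliton.

A second modulator lifts this restriction. The first mask and the fiber dispersion now redistribute the intensity, as in geometrical beam shaping \cite{Bryngdahl}, in its temporal counterparts \cite{Mazur} and in Refs.~\cite{Beauchard,Nersesyan}. The second mask, of the type (\ref{mask}), sets the eigenvalues exactly.

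(v) \emph{Let $\psi$ be any field of finite energy $E$, and let $\Lambda$ be any finite set in the upper half-plane with}
\begin{equation}
2\sum_nA_n=4\sum_n\eta_n<E .
\label{energy}
\end{equation}
\emph{For every sufficiently small $z_0>0$, there are two smooth masks, separated by NLSE propagation over the distance $z_0$, that produce $\Lambda$. If $4\sum_n\eta_n>E$, no sequence of masks and fibers produces $\Lambda$.}

A box always contains some radiation, so its own solitons satisfy Eq.~(\ref{energy}). Two masks can therefore give them arbitrary velocities while keeping every amplitude exactly unchanged, which by Eq.~(\ref{ceiling}) one mask cannot do. Two masks can also merge solitons, multiply them, or convert all but an arbitrarily small part of the radiation into solitons.

These results show that the overlap of solitons sets no limit on how accurately they can be addressed. Two questions remain open. One is the case of equality in Eq.~(\ref{energy}). The other is whether one mask can give the original number of solitons of a short pulse those velocities that are covered by neither (i) nor (iii). We have also not optimized the bandwidth: the box masks behind Eq.~(\ref{Gbox}) contain only frequencies below $2A$, whereas (ii)--(v) may require much faster modulators. Finding the reachable spectra at a given bandwidth is the natural next step toward fiber loop experiments \cite{Mucci} and phase-only transmitters for eigenvalue communications \cite{Yousefi}.

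\onecolumngrid

\section{Supplementary materials}

\subsection{Scattering estimates}

Throughout, $\eta\ge0$, $\|\cdot\|$ is the operator norm and $\|\cdot\|_p$ is the $L^p$ norm. The vector $m=e^{i\lambda\tau}\Phi$ obeys
\begin{equation}
m_\tau=(D+Q_\psi)m,\qquad D=\diag(0,2i\lambda),\qquad Q_\psi=\begin{pmatrix}0&\psi\\-\psi^*&0\end{pmatrix}.
\label{m}
\end{equation}
Let $M_\psi(t,s)$ be its transfer matrix from $s$ to $t\ge s$. For integrable $\psi$, the coefficient $a_\psi$ is the limit of the $(1,1)$ entry as $s\to-\infty$ and $t\to\infty$. It is analytic for $\eta>0$, continuous for $\eta\ge0$, and tends to $1$ as $|\lambda|\to\infty$ \cite{Novikov}. Multiplying $\psi$ by $e^{-2ix\tau}$ replaces $a_\psi(\lambda)$ by $a_\psi(\lambda-x)$.

Since $Q_\psi$ is anti-Hermitian, $\partial_\tau|m|^2=-4\eta|m_2|^2\le0$, and so $\|M_\psi\|\le1$. Errors made on consecutive intervals therefore at most add up. With $h=\psi-q$, the Duhamel formula
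\begin{equation}
M_\psi(t,s)-M_q(t,s)=\int_s^tM_\psi(t,\tau)\,Q_h(\tau)\,M_q(\tau,s)\,d\tau
\label{Duhamel}
\end{equation}
gives
\begin{equation}
|a_\psi-a_q|\le\|\psi-q\|_1 .
\label{L1}
\end{equation}

We also need a bound for an $h$ that oscillates but is not small. On $J=[s,t]$ put $[h]_\xi=\sup|\int_{J'}he^{2i\xi\tau}d\tau|$, the supremum being over intervals $J'\subset J$. Let $R(\tau)$ be the off-diagonal matrix with
\begin{equation}
R_{12}=-\int_\tau^te^{2i\lambda(y-\tau)}h(y)\,dy,\qquad R_{21}=-\int_s^\tau e^{2i\lambda(\tau-y)}h^*(y)\,dy .
\end{equation}
The factor $e^{-2\eta|y-\tau|}$ is an average of indicator functions of intervals, so $\|R\|\le[h]_\xi$. From $R_\tau=DR-RD+Q_h$ we get
\begin{equation}
\partial_\tau\big[M_\psi(t,\tau)R\,M_q(\tau,s)\big]=M_\psi(t,\tau)\,(Q_h-Q_\psi R+RQ_q)\,M_q(\tau,s).
\end{equation}
Integrating and using Eq.~(\ref{Duhamel}),
\begin{equation}
\|M_\psi(t,s)-M_q(t,s)\|\le\Big(2+\int_J(|\psi|+|q|)\,d\tau\Big)\,[\psi-q]_\xi .
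\label{osc}
\end{equation}

After propagation a field need not be integrable, so we recall how $a_\psi$ extends to $\psi\in L^2$. For $\eta>0$ the eigenvalue problem is equivalent to
\begin{equation}
\phi_1(\tau)=-\int_\tau^\infty e^{i\lambda(y-\tau)}\psi\phi_2\,dy,\qquad
\phi_2(\tau)=-\int_{-\infty}^\tau e^{i\lambda(\tau-y)}\psi^*\phi_1\,dy .
\label{int}
\end{equation}
The two integral operators $\mathcal K_1,\mathcal K_2$ have squared Hilbert-Schmidt norm $E/(2\eta)$. The determinant $\det(1-\mathcal K_1\mathcal K_2)$ vanishes exactly at the eigenvalues and equals $a_\psi$ for integrable fields \cite{Determinant}. It defines $a_\psi$ for all $\psi\in L^2$, and it is continuous in $\psi\in L^2$, locally uniformly in $\eta>0$. For smooth compactly supported fields, and for the box, the trace formula \cite{Novikov} reads
\begin{equation}
E=4\sum_n\eta_n-\frac1\pi\int\ln|a_\psi(\xi)|^2\,d\xi .
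\label{trace}
\end{equation}
As $|a_\psi|\le1$, we have $4\sum\eta_n\le E$. By continuity and the Hurwitz theorem this holds for all $\psi\in L^2$. Masks and the NLSE conserve $E$, which proves the last sentence of (v). For the box, $|a(\xi)|^2=1-A^2\sin^2(\chi L)/\chi^2$ with $\chi^2=A^2+\xi^2$ \cite{Manakov}, so the inequality is strict.

Klaus and Shaw \cite{KlausShaw} proved that the eigenvalues of a single-lobe pulse are imaginary and simple, and that their number is the number of integers $n\ge1$ with $(2n-1)\pi/2<S$. For regularity it remains to exclude real zeros. At the origin $a_U(0)=\cos S$. For real $\xi\ne0$, the Bloch vector of $\Phi$ starts at $(0,0,1)$ and precesses about the axis $(0,-U/\xi,1)$. Its angle to this axis can grow by no more than the total turning of the axis, which is $2\arctan(\sup U/|\xi|)<\pi$. It cannot end at $(0,0,-1)$, and hence $a_U(\xi)\neq0$.

\subsection{Independence of the response functions}

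A simple eigenvalue depends real-analytically on an integrable field $q$, with first variation \cite{Kaup}
\begin{equation}
\delta\lambda_n=-\frac{i}{\Delta_n}\int\big(\phi_{2,n}^2\,\delta q+\phi_{1,n}^2\,\delta q^*\big)d\tau,\qquad \Delta_n=2\int\phi_{1,n}\phi_{2,n}\,d\tau\ne0 .
\label{var}
\end{equation}
Let $q$ vanish outside an interval $I$ and have distinct eigenvalues $\lambda_1,\dots,\lambda_N$. Adjoin $\lambda_{N+n}=\lambda_n^*$, with the solutions $\Phi_{N+n}=(\phi_{2,n}^*,-\phi_{1,n}^*)^{\rm T}$ of Eq.~(\ref{ZS}). We claim that \emph{the $2N$ vector functions $\Psi_k=(\phi_{1,k}^2,\phi_{2,k}^2)^{\rm T}$ are linearly independent on $I$.} On the whole line this belongs to the theory of squared eigenfunctions \cite{KaupClosure}. We need it on $I$, because a mask acts only where there is light.

Equation~(\ref{ZS}) gives
\begin{equation}
(\phi_1\phi_2)_\tau=q\phi_2^2-q^*\phi_1^2,\qquad
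(\phi_1^2)_\tau=-2i\lambda\phi_1^2+2q\phi_1\phi_2,\qquad
(\phi_2^2)_\tau=2i\lambda\phi_2^2-2q^*\phi_1\phi_2 .
\label{sq}
\end{equation}
Suppose that $\sum_kd_k\Psi_k=0$ on $I$. By the first identity, $\sum_kd_k\phi_{1,k}\phi_{2,k}$ is constant on $I$. The constant is zero, since by Eq.~(\ref{int}) every product $\phi_{1,k}\phi_{2,k}$ tends to zero at the left end of $I$. The other two identities then give $\sum_k\lambda_kd_k\Psi_k=0$. By iteration, $\sum_kf(\lambda_k)d_k\Psi_k=0$ for every polynomial $f$. Choosing $f$ to vanish at all the $\lambda_k$ but one shows that each $d_k=0$.

\subsection{Weak masks}

Under the assumptions of (i), the eigenfunctions can be taken real. A linear relation among the $g_n$ then means that $\sum_nd_n(\phi_{1,n}^2-\phi_{2,n}^2)=0$ on $I$, that is, $\sum_nd_n(\Psi_n-\Psi_{N+n})=0$. Hence all $d_n=0$. The vectors $(g_1(\tau),\dots,g_N(\tau))$, taken at Lebesgue points $\tau$, therefore span $\mathbb R^N$, and $\det g_n(\tau_m)\ne0$ for some $N$ such points. Sufficiently narrow bumps at these points make $G$ invertible.

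For small $\mathbf c$, Eq.~(\ref{L1}) and the Rouch\'e theorem show that $Ue^{i\theta}$ has exactly $N$ eigenvalues, one near each $i\eta_n$. They are real-analytic in $\mathbf c$. Equation~(\ref{var}) with $\delta q=iU\theta$ gives $\partial\mathbf V/\partial\mathbf c=G$ at $\mathbf c=0$. The change $\mathbf c\to-\mathbf c$ conjugates the field, which by Eq.~(\ref{ZS}) sends $\lambda_n$ to $-\lambda_n^*$. Thus $\mathbf V(\mathbf c)$ is odd and the amplitudes are even. The inverse function theorem gives an odd analytic inverse $\mathbf c(\mathbf V)$, which proves (i).

For the box, write $\eta_n=A\cos\gamma_n$ and $\chi_n=A\sin\gamma_n$ with $0<\gamma_n<\pi/2$. Inside the box the eigenfunction is $\phi_1=\sin(s+\gamma_n)$, $\phi_2=-\sin s$, where $s=\chi_n(\tau+L/2)$. The eigenvalue condition \cite{Manakov} is $\chi_nL+\gamma_n=n\pi$. Using the first identity in Eq.~(\ref{sq}), we find
\begin{equation}
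\frac{\phi_1\phi_2}{\int\phi_1\phi_2\,d\tau}=\frac{\eta_n-(-1)^nA\cos2\chi_n\tau}{1+\eta_nL},\qquad
g_n=-\frac{(\phi_1\phi_2)_\tau}{\int\phi_1\phi_2\,d\tau}=\frac{2A\chi_n}{1+\eta_nL}\,\theta_n ,
\end{equation}
with $\theta_n=(-1)^{n+1}\sin2\chi_n\tau$. So $G$ is a positive diagonal matrix times the Gram matrix of the independent functions $\theta_n$, and it is invertible. For $n\ne m$ the eigenvalue condition gives
\begin{equation}
\int_{-L/2}^{L/2}\theta_n\theta_m\,d\tau=\frac1{2A}\left[\frac{\sin(\gamma_n+\gamma_m)}{\sin\gamma_n+\sin\gamma_m}-\frac{\sin(\gamma_n-\gamma_m)}{\sin\gamma_n-\sin\gamma_m}\right]=-\frac{\chi_n\chi_m}{A^2(\eta_n+\eta_m)} .
\end{equation}
For $n=m$ the integral is $L/2+\eta_n/(2A^2)=(1+\eta_nL)/(2\eta_n)-\chi_n^2/(2A^2\eta_n)$. This proves Eq.~(\ref{Gbox}).

\subsection{Bound on the largest amplitude}

Equation~(\ref{ceiling}) follows from a comparison argument of the type used in Ref.~\cite{KlausShaw}. We claim no novelty for the inequality, and give the proof because we need its equality case. Let $T_\eta$ be the operator on $L^2(I)$ with kernel $\sqrt{U(\tau)}\,e^{-\eta(\tau-y)}\sqrt{U(y)}$ for $y<\tau$, and zero otherwise. It is Hilbert-Schmidt, and $\|T_\eta\|$ is continuous in $\eta$ and tends to zero as $\eta\to\infty$. If $\|T_{\eta}\|=1$, the top pair of singular vectors gives a solution of Eq.~(\ref{int}) for $\psi=U$, so that $i\eta$ is an eigenvalue of $U$.

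Let $\xi+i\eta$ be an eigenvalue of $\psi=Ue^{i\theta}$, and put $u_j=\sqrt U|\phi_j|$. Equation~(\ref{int}) gives $u_2\le T_\eta u_1$ and $u_1\le T_\eta^\dagger u_2$, whence $\|T_\eta\|\ge1$. Therefore $U$ has an eigenvalue $i\eta'$ with $\eta'\ge\eta$, and with $\eta'>\eta$ if $\|T_\eta\|>1$. This proves Eq.~(\ref{ceiling}). Taking $\theta=0$, it also shows that $\|T_{\eta_1}\|=1$.

If $\eta=\eta_1$, then $\|u_1\|_2\le\|T_\eta^\dagger u_2\|_2\le\|u_2\|_2\le\|T_\eta u_1\|_2\le\|u_1\|_2$, so both pointwise inequalities are equalities. It follows that $u_1=T_\eta^\dagger T_\eta u_1>0$ almost everywhere on $I$, and that there is no cancellation in the integrals (\ref{int}). The first integral then shows that $e^{i\xi\tau}\phi_1$ has a constant phase on $I$. The second shows the same for $e^{-i\xi\tau}\psi^*\phi_1$. Hence $e^{i\theta}={\rm const}\times e^{-2i\xi\tau}$ on $I$.

\subsection{Chirped masks}

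For $|w|\le\kappa<1$ and any real $\sigma(\tau)$, the mask (\ref{mask}) satisfies
\begin{equation}
\theta=\sigma+2\arg(1+we^{-i\sigma}),\qquad
\psi e^{i\theta}-\psi w=\sum_{k\ge1}h_ke^{ik\sigma},\qquad h_k=\psi\,(1-|w|^2)(-w^*)^{k-1}.
\label{series}
\end{equation}
Let $\sigma''\ge\Omega$ on a bounded interval $J$. The van der Corput lemma \cite{Stein} states that $|\int e^{i\varphi}d\tau|\le8\,\omega^{-1/2}$ over any interval on which $\varphi''\ge\omega>0$. Hence $[e^{ik\sigma}]_\xi\le8(k\Omega)^{-1/2}$ for every $\xi$. Each $h_k$ can be approximated in $L^1(J)$ by a step function, and the series is dominated by $\sum_k\kappa^{k-1}|\psi|$. Consequently
\begin{equation}
\sup_\xi\,[\psi e^{i\theta}-\psi w]_\xi\to0\qquad\text{as }\Omega\to\infty .
\label{limit}
\end{equation}
The convergence is uniform when $w$ ranges over a set that is compact in the supremum norm, because finitely many step functions then serve for all $w$. For integrable $\psi$, take $J$ so large that the tails contribute little to Eq.~(\ref{Duhamel}). Equations~(\ref{osc}) and (\ref{limit}) then give the uniform convergence stated after Eq.~(\ref{mask}).

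We use this in the following form, where $x_+=\max(x,0)$. \emph{Let $\psi\in L^2$ and $\kappa<1$. Let $q_p$ depend continuously in $L^1$ on a parameter $p$ in a compact set $P\subset\mathbb C^N$, and let}
\begin{equation}
\varepsilon>\varepsilon_0=\max_{p\in P}\int\big(|q_p|-\kappa|\psi|\big)_+d\tau .
\label{eps0}
\end{equation}
\emph{Then there are smooth masks whose outputs $\psi_p$ are continuous in $p$ in $L^2$ and satisfy}
\begin{equation}
|a_{\psi_p}(\lambda)-a_{q_p}(\lambda)|\le\varepsilon\qquad\text{for all }\eta>0,\ p\in P .
\label{enc}
\end{equation}

To prove it, fix $\varepsilon_1\in(\varepsilon_0,\varepsilon)$. Cut the modulus of $q_p$ down to $\kappa|\psi|$ wherever it is larger, keeping the phase. The resulting field $\tilde q_p$ is continuous in $p$ in $L^1$, and $\|\tilde q_p-q_p\|_1\le\varepsilon_0$. For each $p$, truncating and mollifying $\tilde q_p/\psi$ (taken as zero where $\psi=0$) gives a smooth compactly supported $v$ with $|v|\le\kappa$ and $\|\psi v-\tilde q_p\|_1<\varepsilon_1-\varepsilon_0$. The same $v$ works in a neighborhood of $p$. A finite partition of unity on $P$ combines these functions into smooth compactly supported $w_p$, continuous in $p$ in the supremum norm, with $|w_p|\le\kappa$ and $\|\psi w_p-q_p\|_1\le\varepsilon_1$.

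Next choose positive numbers $\delta_j$, $j\in\mathbb Z$, with sum $\varepsilon-\varepsilon_1$. By Eqs.~(\ref{osc}) and (\ref{limit}), there is $\Omega_j$ with the following property. If $\sigma''\ge\Omega_j$ on $[j,j+1]$, the transfer matrices of the masked field and of $\psi w_p$ over this interval differ by at most $\delta_j$, for all $p$ and $\lambda$. Take one smooth $\sigma$ meeting all these conditions, and let $\psi_p$ be the output of the mask (\ref{series}) with $w=w_p$. It is continuous in $p$ in $L^2$. The scattering coefficients of $\psi_p$ and $\psi w_p$, both truncated to $[-j,j]$, differ by at most $\varepsilon-\varepsilon_1$. Letting $j\to\infty$ and applying Eq.~(\ref{L1}) to $\psi w_p$ and $q_p$ gives Eq.~(\ref{enc}). For integrable $\psi$, one long interval and $\sigma=\Omega\tau^2/2$ suffice.

\subsection{Exact placement of the eigenvalues}

Given $\Lambda$, take $r>0$ with $|\lambda_n-\lambda_m|>4r$ and $\eta_n>2r$. Let $P$ be the set of $p=(\mu_1,\dots,\mu_N)$ with $|\mu_n-\lambda_n|\le r$, and write $\mu_n=x_n+iy_n$. For each $p$, the closed discs $|\lambda-\mu_n|\le r$ are disjoint and lie in the upper half-plane. Call $\lambda$ \emph{exterior} if $\eta>0$ and $|\lambda-\mu_n|\ge r$ for all $n$. Results (ii)--(v) all follow from one criterion.

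\emph{Let $\psi$, $\kappa$, $q_p$ and $\varepsilon_0$ be as in Eq.~(\ref{eps0}). Let $\beta_p(\lambda)$ be analytic for $\eta>0$, with simple zeros at $\mu_1,\dots,\mu_N$ and no others. If, for some constant $\delta$,}
\begin{equation}
|\beta_p|-|a_{q_p}-\beta_p|\ \ge\ \delta\ >\ \varepsilon_0\qquad\text{for all $p\in P$ and all exterior }\lambda,
\label{crit}
\end{equation}
\emph{then a smooth mask applied to $\psi$ produces $\Lambda$.}

Indeed, Eq.~(\ref{enc}) with $\varepsilon_0<\varepsilon<\delta$ gives $|a_{\psi_p}-\beta_p|<|\beta_p|$ at exterior points. Thus $a_{\psi_p}$ has no exterior zero, and by the Rouch\'e theorem it has exactly one zero $\nu_n(p)$, a simple one, in each disc. By the Hurwitz theorem, $\nu_n(p)$ is continuous. The map
\begin{equation}
\mu_n\ \mapsto\ \lambda_n+\mu_n-\nu_n(p),\qquad n=1,\dots,N,
\end{equation}
sends the convex compact set $P$ into itself. It has a fixed point by the Brouwer theorem, and there $\nu_n=\lambda_n$ for all $n$.

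To prove (ii), let $\Lambda$ be the set of eigenvalues of $q$. If it is empty, $|a_q|$ is bounded below and Eq.~(\ref{enc}) suffices. Otherwise, consider variations $\delta q=\psi v$ with bounded complex $v$. The vectors $(\delta\lambda_n)$ given by Eq.~(\ref{var}) fill $\mathbb C^N$. If they did not, a nonzero real-linear functional would annihilate them, which means that
\begin{equation}
\sum_n\big[d_n\phi_{2,n}^2+d_n^*(\phi_{1,n}^*)^2\big]=0\quad\text{on }I
\end{equation}
with some $d_n\ne0$. This relation and its complex conjugate say that $\sum_n(d_n\Psi_n+d_n^*\Psi_{N+n})=0$ on $I$, contradicting the independence proved above.

We can thus choose bounded $v_1,\dots,v_{2N}$ such that the eigenvalues of $q+\psi\sum_jt_jv_j$ are a locally invertible function of the real parameters $t_j$. For small $r$ this gives a continuous family $q_p$ with eigenvalues $\mu_n$ and $|q_p|\le\kappa'|\psi|$, $\kappa'<1$. With $\kappa'$ in place of $\kappa$ we have $\varepsilon_0=0$. By Eq.~(\ref{L1}) and the regularity of $q$, the function $\beta_p=a_{q_p}$ has no further zeros in $\eta\ge0$. It is jointly continuous in $p$ and $\lambda$, including at $\lambda=\infty$, so by compactness it is bounded away from zero at exterior points. Equation~(\ref{crit}) holds, and (ii) follows.

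\subsection{Arbitrary velocities with one mask}

For (iii), choose disjoint bounded intervals $J_1,\dots,J_N$, each carrying an area $s\in(\pi/2,3\pi/2)$ of $U$. This is possible because $N\pi/2<S$. Let $U_n$ be the restriction of $U$ to $J_n$, and let $T^{(n)}_\eta$ be the corresponding operator $T_\eta$. For $\pi/(2s)<\kappa<1$, the field $\kappa U_n$ is a regular single-lobe pulse with one eigenvalue $iy$, and $\kappa\|T^{(n)}_y\|=1$. Fix one such $\kappa$ and call this eigenvalue $i\eta_n$; this defines $A_n$. For small $r$ and $|y-\eta_n|\le r$, the continuous function $\kappa_n(y)=1/\|T^{(n)}_y\|$ stays in a compact subinterval of $(\pi/(2s),1)$. Put
\begin{equation}
q_p=\sum_n\kappa_n(y_n)\,U_n(\tau)\,e^{-2ix_n\tau},\qquad \beta_p=\prod_na_n ,
\end{equation}
where $a_n$ is the scattering coefficient of the $n$th term, whose only zero is $\mu_n$. Then $\varepsilon_0=0$. Since $x_n$ merely translates $a_n$, compactness gives $|\beta_p|\ge2\delta$ at exterior points, with $\delta>0$ independent of the velocities.

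A single-lobe function is a superposition of indicator functions of intervals, so $[U_ne^{-2ix_n\tau}]_\xi\le\sup U/|\xi-x_n|$. By Eq.~(\ref{osc}), the transfer matrix over $J_n$ then differs from the free one, $\diag(1,e^{2i\lambda|J_n|})$, by $O(1/|\xi-x_n|)$. For any $\lambda$, all $n$ but at most one satisfy $|\xi-x_n|\ge V_*/4-r$. Replacing these pieces by free ones makes $a_{q_p}$ and $\beta_p$ equal. Hence $|a_{q_p}-\beta_p|=O(1/V_*)$ uniformly, and Eq.~(\ref{crit}) holds for large $V_*$. This proves (iii).

For (iv), divide the box into $N$ cells of length $\ell=L/N$ with centers $\tau_n$. In the $n$th cell put the truncated soliton
\begin{equation}
q_p=2y_n\sech[2y_n(\tau-\tau_n)]\,e^{-2ix_n(\tau-\tau_n)},
\end{equation}
and define
\begin{equation}
B_n=\frac{\lambda-\mu_n}{\lambda-\mu_n^*},\qquad\beta_p=\prod_nB_n,\qquad K=1+\frac Ar .
\label{Blaschke}
\end{equation}
Since $2y_n\le2(\eta_n+r)<A$, we can choose $\kappa<1$ with $\varepsilon_0=0$. The assumptions of (iv) give $K>7$ and $e^{y_n\ell}\ge4NK^2$. At exterior points,
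\begin{equation}
|B_n^{-1}-1|=\frac{2y_n}{|\lambda-\mu_n|}\le K-1,\qquad 1\le|B_n|^{-1}\le K .
\label{Bbound}
\end{equation}

The scattering by a truncated soliton is explicit; see also Ref.~\cite{Aref}. For $q=2y\sech2y\tau$, substitution shows that Eq.~(\ref{m}) has the matrix solution
\begin{equation}
[\lambda-iy\Sigma(\tau)]\,\diag(1,e^{2i\lambda\tau}),\qquad
\Sigma=\begin{pmatrix}\tanh2y\tau&\sech2y\tau\\ \sech2y\tau&-\tanh2y\tau\end{pmatrix},\qquad\Sigma^2=1 .
\end{equation}
With the orthogonal projectors $\Pi_\pm=[1\mp\Sigma(\pm\ell/2)]/2$, the transfer matrix $M_n$ of a cell with $x_n=0$ is therefore given by
\begin{equation}
B_n^{-1}M_n=\big[1+(B_n^{-1}-1)\Pi_+\big]\,\diag(1,e^{2i\lambda\ell})\,\big[1+(B_n^{-1}-1)\Pi_-\big].
\label{cell}
\end{equation}
The substitution $m_2\to e^{2ix_n(\tau-\tau_n)}m_2$ reduces a general $x_n$ to this case. It leaves Eq.~(\ref{cell}) valid, with $\Pi_\pm$ conjugated by diagonal unitary matrices. In either case
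\begin{equation}
\|\Pi_\pm-\diag(0,1)\|=\sqrt{(1-\tanh y_n\ell)/2}\le e^{-y_n\ell}.
\end{equation}
Each square bracket in Eq.~(\ref{cell}) has norm $|B_n|^{-1}$. Replacing $\Pi_\pm$ by $\diag(0,1)$ and using Eq.~(\ref{Bbound}), we obtain at exterior points
\begin{equation}
\|B_n^{-1}M_n-C_n\|\le2K^2e^{-y_n\ell}\le\frac1{2N},\qquad C_n=\diag\big(1,\,e^{2i\lambda\ell}B_n^{-2}\big).
\end{equation}

The matrices $C_n$ have norm $1$, because $e^{-\eta\ell}\le|B_n|$. For $\eta\ge y_n/2$ this follows from $e^{-y_n\ell/2}\le1/K$. For $\eta\le y_n/2$, the concavity of $\ln[(1-u)/(1+u)]$ on $0\le u\le1/2$ gives
\begin{equation}
|B_n|\ge\frac{y_n-\eta}{y_n+\eta}\ge9^{-\eta/y_n}\ge e^{-\eta\ell}.
\end{equation}
The product of the $C_n$ has $(1,1)$ entry $1$, so
\begin{equation}
\left|\frac{a_{q_p}}{\beta_p}-1\right|\le\Big(1+\frac1{2N}\Big)^N-1<e^{1/2}-1<\frac23 .
\end{equation}
As $|\beta_p|\ge K^{-N}$, Eq.~(\ref{crit}) holds with $\delta=K^{-N}/3$. This proves (iv).

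\subsection{Propagation between two masks}

We first show that one mask and a short fiber can reshape the intensity at will. The mechanism is the transport of density used in Refs.~\cite{Bryngdahl,Beauchard,Nersesyan}, and we prove the version needed on the line. \emph{Let $\psi$ and $Y\ge0$ both have energy $E$, and let $\epsilon>0$. For all sufficiently small $z_0$, there is a smooth mask after which the solution of Eq.~(\ref{NLSE}) satisfies $\big\||\psi(z_0)|-Y\big\|_2<\epsilon$.}

Choose smooth positive functions $f_0,f_1$ of energy $E$, both equal to $e^{-\tau^2}$ for large $|\tau|$, and a smooth real $\theta_0$, such that $\|\psi e^{i\theta_0}-f_0\|_2$ and $\|Y-f_1\|_2$ are below $\epsilon/3$. Define $X(y)$ and $F(y)$ by
\begin{equation}
\int_{-\infty}^{X(y)}f_1^2\,d\tau=\int_{-\infty}^yf_0^2\,d\tau,\qquad F'(y)=X(y)-y .
\end{equation}
The map $X$ is smooth, $X'=f_0^2/f_1(X)^2>0$, and $X(y)=y$ for large $|y|$. The mask is $\theta=\theta_0+F/z_0$.

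For $t=z/z_0\in[0,1]$, the rays $\tau=X_t(y)=y+tF'(y)$ do not cross, since $X_t'=1-t+tX'>0$. Define $\rho(t,\tau)=f_0(y)/\sqrt{X_t'(y)}$ and $\Theta(t,\tau)=F(y)+tF'(y)^2/2$ along them. These functions obey $\Theta_t+\Theta_\tau^2/2=0$ and $\rho_t+\Theta_\tau\rho_\tau+\Theta_{\tau\tau}\rho/2=0$. Hence $u=\rho e^{i\Theta/z_0}$ satisfies
\begin{equation}
iu_z+\tfrac12u_{\tau\tau}=\tfrac12\rho_{\tau\tau}e^{i\Theta/z_0},\qquad u|_{z=0}=f_0e^{iF/z_0},\qquad |u|_{z=z_0}=f_1 .
\end{equation}
Linear propagation is unitary. The masked input, propagated linearly to $z_0$, therefore differs from $u$ in $L^2$ by at most $\epsilon/3+(z_0/2)\max_t\|\rho_{\tau\tau}\|_2$, where $\rho$ does not depend on $z_0$.

The nonlinearity is controlled by the $L^2$ theory of the NLSE \cite{Tsutsumi}. The solution exists globally, conserves $E$, and obeys $\int_0^{z_0}\|\psi\|_\infty^4dz\le CE^2$ for $z_0\le c/E^2$, with absolute constants $c$ and $C$. It thus differs from the linear solution by at most
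\begin{equation}
\int_0^{z_0}\|\psi\|_\infty^2\|\psi\|_2\,dz\le C^{1/2}E^{3/2}z_0^{1/2},
\end{equation}
however strong the mask is. The total error is at most $2\epsilon/3+O(z_0^{1/2})$, which proves the claim.

To finish (v), let $q_p$ be the $N$-soliton field with eigenvalues $\mu_n$ and fixed norming constants \cite{ZS,Novikov}. It is continuous in $(p,\tau)$, decays exponentially in $\tau$ uniformly on $P$, and has energy $4\sum y_n$. Its scattering coefficient is the product $\beta_p$ of Eq.~(\ref{Blaschke}). Put $W(\tau)=\max_{p\in P}|q_p(\tau)|$. By dominated convergence, $\|W\|_2^2\to4\sum\eta_n<E$ as $r\to0$. Fix $r$ so that $\kappa=\|W\|_2/\sqrt E<1$. At exterior points,
\begin{equation}
|\beta_p|\ge\delta=\prod_n\frac{r}{2\eta_n+3r}.
\end{equation}
Apply the claim with $Y=W/\kappa$. For the field $\psi(z_0)$ arriving at the second mask and any $\tau_0>0$, the Cauchy-Schwarz inequality gives
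\begin{equation}
\varepsilon_0\le\int\big(W-\kappa|\psi(z_0)|\big)_+d\tau\le\sqrt{2\tau_0}\,\epsilon+\int_{|\tau|>\tau_0}W\,d\tau .
\end{equation}
Choosing first $\tau_0$ large and then $\epsilon$ small makes the right side less than $\delta$. Equation~(\ref{crit}) then holds for every sufficiently small $z_0$, and the second mask produces $\Lambda$. This proves (v).

\begin{thebibliography}{99}
\bibitem{Hasegawa} A. Hasegawa and F. Tappert, Appl. Phys. Lett. \textbf{23}, 142 (1973).
\bibitem{Mollenauer} L. F. Mollenauer, R. H. Stolen, and J. P. Gordon, Phys. Rev. Lett. \textbf{45}, 1095 (1980).
\bibitem{Satsuma} J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. \textbf{55}, 284 (1974).
\bibitem{Prilepsky} J. E. Prilepsky and S. A. Derevyanko, Phys. Rev. E \textbf{75}, 036616 (2007).
\bibitem{Yousefi} M. I. Yousefi and F. R. Kschischang, IEEE Trans. Inf. Theory \textbf{60}, 4346 (2014).
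\bibitem{Brochier} G. Brochier \emph{et al.}, arXiv:2603.09357 (2026).
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP \textbf{34}, 62 (1972).
\bibitem{Novikov} S. Novikov, S. V. Manakov, L. P. Pitaevskii, and V. E. Zakharov, \emph{Theory of Solitons: The Inverse Scattering Method} (Consultants Bureau, New York, 1984).
\bibitem{Kaup} D. J. Kaup, SIAM J. Appl. Math. \textbf{31}, 121 (1976); V. I. Karpman and E. M. Maslov, Sov. Phys. JETP \textbf{46}, 281 (1977).
\bibitem{Mucci} A. Mucci, P. Suret, F. Copie, S. Randoux, R. Mullyadzhanov, and A. Gelash, Phys. Rev. Lett. \textbf{134}, 193804 (2025); arXiv:2409.16090.
\bibitem{Dremov} S. Dremov, R. Mullyadzhanov, and A. Gelash, arXiv:2607.12339 (2026).
\bibitem{Tsoy} E. N. Tsoy and F. Kh. Abdullaev, Phys. Rev. E \textbf{67}, 056610 (2003).
\bibitem{Beauchard} K. Beauchard and E. Pozzoli, arXiv:2410.02383 (2024).
\bibitem{Nersesyan} V. Nersesyan, arXiv:2611.29569 and arXiv:2611.29575 (2026).
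\bibitem{Buffe} R. Buffe, A. Duca, and T. Robert, arXiv:2611.33122 (2026).
\bibitem{KlausShaw} M. Klaus and J. K. Shaw, Phys. Rev. E \textbf{65}, 036607 (2002); SIAM J. Math. Anal. \textbf{34}, 759 (2003).
\bibitem{Kirk} J. P. Kirk and A. L. Jones, J. Opt. Soc. Am. \textbf{61}, 1023 (1971).
\bibitem{Bryngdahl} O. Bryngdahl, J. Opt. Soc. Am. \textbf{64}, 1092 (1974).
\bibitem{Mazur} M. Mazur \emph{et al.}, arXiv:1907.02595 (2019); C. Deakin, arXiv:2512.09919 (2025).
\bibitem{Determinant} F. Gesztesy and K. A. Makarov, Integr. Equ. Oper. Theory \textbf{47}, 457 (2003); R. Killip, M. Vi\c{s}an, and X. Zhang, Geom. Funct. Anal. \textbf{28}, 1062 (2018).
\bibitem{Manakov} S. V. Manakov, Sov. Phys. JETP \textbf{38}, 693 (1974).
\bibitem{KaupClosure} D. J. Kaup, J. Math. Anal. Appl. \textbf{54}, 849 (1976).
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, 1993), Chap.~VIII.
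\bibitem{Aref} V. Aref, ``Nonlinear Fourier transform of truncated multi-soliton pulses,'' in \emph{12th International ITG Conference on Systems, Communications and Coding} (2019).
\bibitem{Tsutsumi} Y. Tsutsumi, Funkcial. Ekvac. \textbf{30}, 115 (1987); T. Cazenave, \emph{Semilinear Schr\"odinger Equations} (American Mathematical Society, 2003), Sec.~4.6.
\end{thebibliography}

\end{document}
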